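\documentclass[prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact reduction of anisotropic \textit{ac}-conduction to the isotropic master curve in the two-dimensional random barrier model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random barrier model on the square lattice, with a different barrier distribution along each axis, is treated without the effective medium approximation. It is proved that at low temperatures the complex \textit{ac}-conductivity along each axis becomes a constant multiple of that of the isotropic model, at every nonzero scaled frequency. The two constants are found in closed form, and their product is one. The common curve is shown to differ from the effective medium law $\widetilde u=\widetilde\sigma\ln\widetilde\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Conductivity spectra of disordered solids taken at different temperatures can usually be shifted onto one master curve, which is nearly the same for very different materials.\cite{dyreR} The random barrier model reproduces this effect. For isotropic disorder and low temperatures, its effective medium approximation (EMA) relates the scaled conductivity and Laplace frequency by\cite{bryk,dyre94}
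\begin{equation}\label{ema}
\widetilde u=\widetilde\sigma\ln\widetilde\sigma .
\end{equation}
Simulations do show a curve independent of the probability density function (PDF) of the barriers, but are better fitted by approximations based on the percolating cluster.\cite{schr08} Recent applications of the model continue to rely on such approximations and on simulations.\cite{recent}

Much less is known about anisotropic media, such as layered conductors and fractured rocks. Bustingorry\cite{bust} applied the EMA to a square lattice with one PDF for each direction. That work found that the geometric mean of the two conductivities obeys Eq.~(\ref{ema}), and called for a test by a more accurate theory. Its equations make the ratio of the conductivities depend on frequency, unless the two PDFs agree at the percolation energy.

It has long been understood that hopping in strong disorder is governed by percolation near its threshold.\cite{ahl,bott} Exactly at the threshold, Duminil-Copin \textit{et al.}\cite{dkkmo} proved that anisotropic percolation is, on large scales, a linear image of isotropic percolation. This says nothing directly about the bottleneck bonds or the cluster masses, which are the resistors and capacitors of the \textit{ac} problem. On the triangular lattice, Garban, Pete and Schramm\cite{gps13,gps18} recovered both from the critical scaling limit, and a related transfer has been announced for crossing thresholds in Voronoi percolation.\cite{voronoi}

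Here the anisotropic model is reduced to the isotropic one with no uncontrolled approximation. As the temperature goes to zero,
\begin{equation}\label{intro}
\sigma_1(u)\sim\gamma\,\omega_c\,\Sigma(\widetilde u),\qquad
\sigma_2(u)\sim\gamma^{-1}\omega_c\,\Sigma(\widetilde u),
\end{equation}
where $\omega_c$ is the rate at the percolation energy, $\Sigma$ is the true scaled conductivity of an isotropic model at a matching temperature, and $\gamma$ is given by Eq.~(\ref{gamma}). Section~\ref{s:back} defines the model and lists the percolation results used. Finite networks on the two lattices are compared in Sec.~\ref{s:net}. In Sec.~\ref{s:univ} this comparison leads to the precise form of Eq.~(\ref{intro}) and to the high-frequency behavior of $\Sigma$. Section~\ref{s:sum} collects the conclusions.

\section{Background}\label{s:back}

Each bond $e$ of the square lattice in direction $i=1,2$ has an independent barrier $E_e\ge0$ with PDF $\rho_i$. It is crossed either way at rate $\omega_0e^{-\beta E_e}$, where $\beta$ is the inverse temperature. The percolation energy $E_c$ and the parameter $p$ are defined by
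\begin{equation}
p=\int_0^{E_c}\rho_1\,dE=1-\int_0^{E_c}\rho_2\,dE .
\end{equation}
The only hypotheses are that $0<p<1$, that both PDFs are continuous at $E_c$, and that
$q=[\rho_1(E_c)+\rho_2(E_c)]/2>0$.
Time is measured in units with $\omega_c=\omega_0e^{-\beta E_c}=1$. A bond then has \textit{level} $\lambda_e=\beta(E_e-E_c)$ and conductance $c_e=e^{-\lambda_e}$, and $P(|\lambda_e|\le k)\le Ck/\beta$. Throughout, $c$ and $C$ are positive constants independent of $\beta$, and $\asymp$ means equality up to such factors.

Let
\begin{equation}\label{gamma}
\alpha=3\arctan\frac{\sqrt3\,p}{2-p},\qquad \gamma=\tan\frac\alpha2 ,
\end{equation}
so that $p/(1-p)=\sin(\alpha/3)/\sin[(\pi-\alpha)/3]$. The lattice is drawn in its isoradial embedding, with bond lengths $a_1=2\cos(\alpha/2)$ and $a_2=2\sin(\alpha/2)$, and with $n=1/(a_1a_2)$ sites per unit area. Distances are taken in the maximum norm. The square of radius $r$ about $x$ is $B_r(x)$, and $A(r,R)$ consists of the bonds of $B_R$ that are not in $B_r$.

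Let $X_t$ be the displacement of the particle and $\tau$ an independent exponential time of rate $u$. The conductivity, normalized to equal the rate in a uniform system, is
\begin{equation}\label{sigma}
\sigma_i(u)=\frac{u\langle X_{\tau,i}^2\rangle}{2a_i^2}
=\sigma_i(0)+\int_0^\infty\frac{u}{u+r}\,d\mu_i(r).
\end{equation}
Brackets average over all randomness. The second form, with $\mu_i\ge0$, follows from reversibility\cite{dfgw} and continues $\sigma_i$ to $\mathbb C\setminus(-\infty,0]$. Physical frequencies correspond to imaginary $u$.

Calling a bond open when $\lambda_e\le0$ gives a critical configuration $\xi$, whose dual has the same law up to a translation. For a site, bond or square $S$, let $N(S,R)$ count the clusters of $B_R$, with the bonds of $S$ removed, that join $S$ to $\partial B_R$. The events $N\ge1$ and $N\ge2$ are the one-arm and alternating four-arm events. Their probabilities for $S=B_r$ are $\pi_1(r,R)$ and $\pi_4(r,R)$, taken to be one if $r\ge R$. The probabilities $\pi_1(R)$ and $\pi_4(R)$ refer to the central site and to a central horizontal bond. By Reimer's inequality, each additional crossing cluster costs a factor of at most $\pi_1$; in particular $\pi_4(r,R)\le\pi_1(r,R)^2$. Four known results are needed.

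(i) Rectangles of fixed shape have open and dual crossings with probability bounded below.\cite{gm1} This gives quasi-multiplicativity, $\pi_j(r,R)\asymp\pi_j(r,d)\pi_j(d,R)$, and separation of arms in the following two forms.\cite{kesten,nolin,gm2} First, requiring four arms to land on prescribed intervals and to end in fences costs a bounded factor. (Fences are the short transverse crossings that allow arms to be prolonged by the generalized FKG inequality.) Second, for each $\delta$ there is a $\delta'$ such that, outside an event of probability $\delta$ determined by $A(r,2r)$, any four arms reaching $\partial B_{2r}$ can be rerouted in that annulus to end in fences of size and mutual distance at least $\delta'r$.

(ii) For some $0<\epsilon<1$ and $t=r/R\le1$, the probabilities $\pi_j=\pi_j(r,R)$ satisfy
\begin{equation}\label{arms}
\pi_1\le Ct^{\epsilon},\qquad \pi_4\le Ct^{1+\epsilon},\qquad \pi_1\pi_4\ge ct^{2-\epsilon}.
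\end{equation}
The first bound follows from (i). For $p=1/2$, the second is in Garban's appendix to Ref.~\onlinecite{ss}, and the third follows from the five-arm exponent and Beffara's inequality in the appendix to Ref.~\onlinecite{gps10}. Changing $p$ changes these probabilities by bounded factors.\cite{gm3}

(iii) Take finitely many polygons, each with two marked boundary arcs, and dilate them by $L$. The joint laws of their crossing events for the angles $\alpha$ and $\pi/2$ differ by $o(1)$ as $L\to\infty$. This follows from Theorems 1.2 and 1.7 of Ref.~\onlinecite{dkkmo} and the continuity of crossing events.\cite{ss}

The last result involves the scales of the problem. Let $L=L(\beta)$ be the least integer with
\begin{equation}\label{L}
2nqL^2\pi_4(L)\ge\beta ,
\end{equation}
and define the mass scale and the scaled frequency by
\begin{equation}\label{scaled}
m=nL^2\pi_1(L),\qquad \widetilde u=mu/\omega_c .
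\end{equation}
Since $\pi_4$ decreases, the ratio of the two sides of Eq.~(\ref{L}) tends to one, and $L(\beta/k)\le CL/\sqrt k$. Equation~(\ref{arms}) gives $L\le\beta^C$ and $L(\beta/k)\ge ck^{-C}L$.

(iv) On the isotropic lattice, the bonds with $\lambda_e\le-k$ have correlation length of order $\ell=L(\beta/k)$. Crossing and one-arm probabilities are comparable to the critical ones up to $\ell$, and decay exponentially on this scale.\cite{kesten,nolin} Thus the cluster of a site has mean square diameter at most $C\ell^2\pi_1(\ell)$. Also, with probability at least $c$, a single cluster has $c\ell^2\pi_1(\ell)$ sites in each of two given squares whose size and distance are of order $\ell$.\cite{bcks}

The \textit{reference model} is the isotropic one with barriers uniform on $[0,1]$, at the temperature for which its own Eq.~(\ref{L}) is an equality at the same $L$. Its conductivity $\sigma/\omega_c$, as a function of its own $\widetilde u$, is denoted by $\Sigma_L$.

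\section{Anisotropic near-critical networks}\label{s:net}

Fix $M,\kappa,s>0$, a region $\Lambda$ made of a fixed finite set of squares of the grid $L\mathbb Z^2$, and a function $g$ with values in $[0,1]$ that is a fixed Lipschitz function of $x/L$. A bond of $\Lambda$ with $|\lambda_e|\le M$ is a resistor of conductance $c_e$. Every other bond of the plane is a short circuit if it is open, and is cut if it is closed. Each site of $\Lambda$ carries a Poisson number of \textit{terminals}, of mean $s/(m\kappa)$. The dissipated power is
\begin{equation}\label{power}
\mathcal E^\kappa_M=\min_v\Big[\sum_ec_e(\nabla_ev)^2+\kappa\!\!\sum_{\text{terminals }x}\!\!(v_x-g_x)^2\Big].
\end{equation}
Two observables $\Phi$ are considered. The first is $\min(\mathcal E_M^\kappa,C_1)$, with $C_1$ fixed. The second, for $\Lambda=A(2L,3L)$ and no terminals, is the indicator that short circuits join $B_L$ to $\partial B_{4L}$. This section shows that in both cases
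\begin{equation}\label{compare}
\langle\Phi\rangle-\langle\Phi\rangle_{\rm ref}\to0\qquad(\beta\to\infty).
\end{equation}
As in Lindeberg's proof of the central limit theorem, the disorder is replaced piece by piece. The substitute is a coarser disorder, to which (iii) applies.

\textit{Fine and coarse defects.} The network can be built from $\xi$ and an independent Poisson process of \textit{fine defects}. These are the terminals and pairs $(e,\lambda)$ with $|\lambda|\le M$. A pair gives $e$ the level $\lambda$ if the sign of $\lambda$ agrees with the state of $e$; among several such pairs the smallest $|\lambda|$ prevails. The intensity is the hazard rate of $|\lambda_e|$ given its sign. Uniformly on $[-M,M]$, this is $[\rho_i(E_c)+o(1)]/\beta$ divided by the probability of that sign.

Divide $\Lambda$ into cells of side $H=L/J$, and put $h=H/20$. A \textit{coarse defect} overwrites the central square $B_h$ of a cell in one of four ways. A \textit{plug} shorts all its bonds, and a \textit{hole} cuts them. A \textit{terminal plug} is a plug with a terminal at its center. A \textit{bridge} shorts the left and right thirds and cuts the middle third, except for one connecting line of short circuits containing a single bond of level $\lambda$.

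Let $w(R)$ be the probability that the two sides of a cut bridge are joined to $\partial B_R$, but not to each other within $B_R$. Let $\chi_{\rm p}$, $\chi_{\rm h}$ and $\chi_\pm$ be the changes in the left-right crossing probability of $B_L$ caused by a central plug, hole, or bridge with $\lambda=\pm\infty$. By (i), $w(L)$, $\chi_{\rm p}$ and $-\chi_{\rm h}$ are of order $\pi_4(h,L)$, and $|\chi_\pm|\le C\pi_4(h,L)$. A \textit{coarse cell} contains at most one defect. Terminal plugs and bridges, with $|\lambda|\le M$, have probabilities
\begin{equation}
\frac{s}{\kappa J^2\pi_1(h,L)}\qquad\text{and}\qquad\frac{d\lambda}{J^2w(L)} .
\end{equation}
Plugs and holes have probabilities $t_{\rm p},t_{\rm h}\ge0$, one of them zero, fixed by
\begin{equation}\label{drift}
t_{\rm p}\chi_{\rm p}+t_{\rm h}\chi_{\rm h}+\frac{M(\chi_++\chi_-)}{J^2w(L)}=0 .
\end{equation}
All these probabilities are small for large $J$, by Eq.~(\ref{arms}).

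Assign to a defect $D$ the size $h_D=2$ if it is fine and $h_D=h$ if it is coarse. Its order is $j=1$ if it carries a terminal and $j=4$ otherwise. Its support is the set of bonds it may overwrite. In any arrangement of fine and coarse cells, the mean number of defects of given size and order in a square of side $d\ge h_D$ is at most
\begin{equation}\label{dens}
\frac{k\,d^2}{L^2\pi_j(h_D,L)}\le\frac{Ck\,(d/L)^\epsilon}{\pi_j(h_D,d)},
\end{equation}
where $k\ge1$ does not depend on $J$ or $\beta$.

\textit{Stability of arms.} Let $W_j(x;r,R)$ be the event that $j$ arms cross the annulus $A(r,R)$ about $x$ for some choice of the states of the bonds in the supports of the defects. If $R\le L$, and if $r\ge h$ or $x$ is in a fine cell, then
\begin{equation}\label{stab}
P[W_j(x;r,R)]\le Ck^C\pi_j(r,R),\qquad j=1,4 .
\end{equation}
The proof adapts an induction of Ref.~\onlinecite{gps18}. Suppose that $W_j$ occurs but $\xi$ does not have $j$ arms across $A(16r,R/16)$. Starting from a configuration that realizes $W_j$, restore $\xi$ on the supports meeting this smaller annulus, one at a time. Some defect $D$ destroys the arms. Let it be at $y$, with $d\le|y-x|<2d$ and $d$ dyadic. A change inside an annulus with at most one crossing cluster does not affect connections outside it. Hence
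\[
W_4(y;h_D,d/8),\quad W_j(x;r,d/8),\quad W_j(x;4d,R)
\]
all occur. Because of the margins of the coarse cells, no support meets two of these three regions, so the events are independent. Assume the bound $C_0\pi_j$ for smaller outer radii, and for the same outer radius with larger inner radii. Summing over $D$ and $d$ with Eq.~(\ref{dens}) gives
\[
P[W_j]\le C\pi_j(r,R)\,[1+C_0^3k(R/L)^\epsilon].
\]
With $C_0=2C$, the induction over dyadic radii closes for $R\le ck^{-1/\epsilon}L$. Dropping the remaining scales costs a factor $Ck^C$, which proves Eq.~(\ref{stab}).

\textit{Loss of memory.} Let $S\subset B_H$. The clusters of $B_R$ without the bonds of $S$ induce a partition $\Pi$ of $\partial B_R$ and a partition $\Pi'$ of the boundary of $S$. Mark the blocks of the crossing clusters, without ordering them. There are laws $\nu_1$ and $\nu_4$, independent of $S$ and with one and two marked blocks, such that:

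(a) given $N(S,R)\ge1$, $\Pi$ has law $\nu_1$;

(b) given $N(S,R)\ge2$, $\Pi$ has law $\nu_4$ and is independent of $\Pi'$.

\noindent Both hold up to errors in total variation that vanish uniformly as $R/H\to\infty$. These are versions of the coupling properties of Ref.~\onlinecite{gps13}, and are derived here from (i).

For (a), sample $\xi$ and the conditioned configurations for two sets $S$ bond by bond, using common uniform variables. By FKG, both conditioned configurations contain $\xi$. Explore outward until the innermost $\xi$-open circuit around $B_H$ is found. It lies in $B_R$ with probability tending to one. Outside it the two conditional laws coincide, and the outside determines $\Pi$.

For (b), let $r_0=\sqrt{HR}$. Since a third crossing cluster has vanishing relative probability, one may condition instead on $\mathcal A=\{N(S,r_0)=N(S,R)=2\}$. Then $\Pi'$ is determined inside $B_{r_0}$. The marked partitions $\Pi_l$ of $\partial B_r$, at the radii $r=b^lr_0$, form a Markov chain whose transition rule does not involve $S$. Call $\Pi_l$ \textit{good} if, without the conditioning, its two marked blocks reach $\partial B_{2r}$ unjoined with probability at least $\delta$. Quasi-multiplicativity gives $P(\Pi_l\text{ not good}\,|\,\mathcal A)\le C\delta$.

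Let $\mathcal G$ be the event that four arms cross $A(4r,R)$, with inner fences in prescribed positions, and that exactly two clusters cross $A(4r,br)$. For a large constant $b$,
\[
P(\mathcal G)\ge(c-Cb^{-\epsilon})\,\pi_4(r,R)\ge c'\pi_4(r,R).
\]
From a good $\Pi_l$, four arms reach $\partial B_{2r}$ and end in separated fences with probability at least $\delta/2$. Join them to the arms of $\mathcal G$ through four disjoint corridors of $A(2r,4r)$. Given the configuration $\xi_{\rm out}$ outside $B_{4r}$, the generalized FKG inequality shows that all this happens with probability at least $c(\delta)P(\mathcal G|\xi_{\rm out})$. In that case $\mathcal A$ occurs, and $\Pi_{l+1}$ is the marked partition induced by $A(4r,br)$ alone. Now divide by $P(\mathcal A|\Pi_l)\le\pi_4(r,R)$. The transition laws from all good states are seen to dominate one common measure, of mass $c'(\delta)$.

Run the chains for two sets $S$ from independent initial configurations. Whenever both are good, merge them with probability $c'(\delta)$. By Markov's inequality, both are good in at least half of $K$ steps, except with probability $C\delta$. So they fail to merge with probability at most $C\delta+[1-c'(\delta)]^{K/2}$. The second chain is independent of the initial configuration of the first. Letting $K\to\infty$ and then $\delta\to0$ proves (b).

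\textit{Replacement of one cell.} Consider a cell centered at the origin, each of the others being fine or coarse. Let $\Delta_D\Phi$ be the change caused by inserting $D$. Compared with an empty cell, a coarse cell changes $\langle\Phi\rangle$ by the sum of $\langle\Delta_D\Phi\rangle$, weighted by the probabilities of the defects. For a fine cell, switch on the Poisson intensity linearly. The same formula then holds with intensities as weights, averaged over the switching parameter. It will be shown that the two sums differ by $o(J^{-2})$ when $\beta\to\infty$ and then $J\to\infty$. By Eq.~(\ref{dens}), errors $o(\pi_j(h_D,L))$ in $\langle\Delta_D\Phi\rangle$ can be ignored.

Fix a small $\eta$. The functions $\ln\pi_j(R)$ are monotone and change by $O(1)$ on $[\eta L,2\eta L]$. Hence $R$ can be chosen in this interval so that
\begin{equation}\label{flat}
\pi_j(R+H)/\pi_j(R-H)=1-O(H/R),\quad j=1,4 .
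\end{equation}

The first task is to delete all other defects meeting $B_R$. Call a defect \textit{relevant} if inserting it changes $\Phi$ in the presence of some subset of the others. The deletion can alter $\Delta_D\Phi$ only if both $D$ and some deleted defect $D'$ are relevant.

If a defect of order 4 changes the power, then one of its bonds carries a current at some stage when their conductances are varied one by one. Follow this current upstream and downstream to two terminals. Open the other resistors on this path and close those off it. The two halves of the path then lie in different clusters, because their potentials do not overlap. Likewise, a relevant defect of order 1 can be connected to another terminal. So for any $R'\le L$, a relevant $D$ at $x$ satisfies one of two alternatives. Either $W_j(x;h_D,R'/2)$ occurs, or there is a terminal defect $D''$ at a point $y$, at distance $d\le R'$, for which $W_j(x;h_D,d/8)$ and $W_1(y;h_{D''},d/8)$ occur. For the second observable only the first alternative arises. By Eqs.~(\ref{arms}), (\ref{dens}) and (\ref{stab}), the second alternative has probability at most
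\begin{equation}\label{near}
\sum_{d\le R'}\frac{C(d/L)^2\,\pi_j(h_D,L)}{\pi_1(d,L)\pi_j(d,L)}
\le C\Big(\frac{R'}L\Big)^{\epsilon}\pi_j(h_D,L),
\end{equation}
the sum being dyadic.

Apply the same alternatives to $D'$, at distance $d$ from $x$, with radius $d/16$ in place of $R'$. They give an event determined within distance $d/8$ of $D'$, of probability at most $C\pi_{j'}(h_{D'},d)$. This event is independent of $W_j(x;h_D,d/8)$ and $W_j(x;4d,R'/2)$. After summing over $D'$, the mean error caused by the deletion is at most
\[
C\big[(R'/L)^\epsilon+(L/R')^2\eta^\epsilon\big]\pi_j(h_D,L).
\]
For $R'=\eta^{\epsilon/4}L$ this is at most $C\eta^c\pi_j(h_D,L)$.

Now $B_R$ contains only $\xi$ and $D$, and is independent of the outside. A defect of order 4 has no effect if $N\le1$. If $N=2$, it only changes the conductance between the two marked blocks of $\Pi$, in a way determined by $\Pi'$ and the bonds of its support. A defect of order 1 has no effect if $N=0$, and attaches a terminal to the marked block if $N=1$. Larger values of $N$ are negligible. So is the variation $O(1/J)$ of $g$ over the cell, which matters only when $N\ge1$.

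Let $\Psi(\lambda)$ be the mean of $\Phi$ when $B_R$ is replaced by a partition of law $\nu_4$, with conductance $e^{-\lambda}$ between its marked blocks. Let $\Psi_1$ be the mean change on attaching a terminal to the marked block of a partition of law $\nu_1$, and put
\[
I=\int_{-M}^M[\Psi(\lambda)-\Psi(\infty\,{\rm sgn}\lambda)]\,d\lambda .
\]
By Eq.~(\ref{flat}), arm probabilities to $\partial B_R$ are asymptotically the same from all points of the cell. They are also the same for horizontal and vertical bonds, which duality exchanges. Therefore (a), (b) and Eq.~(\ref{L}) show that $J^2$ times the fine sum is, up to negligible errors,
\begin{equation}\label{fine}
\frac{\pi_4(R)}{\pi_4(L)}I+\frac s\kappa\frac{\pi_1(R)}{\pi_1(L)}\Psi_1 ,
\end{equation}
while $J^2$ times the coarse sum is
\begin{equation}\label{coarse}
\frac{w(R)}{w(L)}I+\frac s\kappa\frac{\pi_1(h,R)}{\pi_1(h,L)}\Psi_1+b_0[\Psi(-\infty)-\Psi(\infty)].
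\end{equation}
The last term collects the plugs, the holes, and the bridges with $\lambda$ replaced by $\infty\,{\rm sgn}\lambda$. Its coefficient $b_0$ does not depend on the observable. For the left-right crossing of $B_L$, the total effect of these defects vanishes by Eq.~(\ref{drift}). For that observable the bracket is at least $c(\eta)$, because $\chi_{\rm p}\asymp\pi_4(h,L)$. Hence $b_0\to0$.

The inverse of each ratio in Eqs.~(\ref{fine}) and (\ref{coarse}) is the conditional probability that the marked blocks continue, unjoined, to $\partial B_L$. It is at least $c(\eta)$, and by (a) and (b) it is asymptotically the same in the two equations. Letting $\eta\to0$ last gives the required $o(J^{-2})$. There are $O(J^2)$ cells, so making all of them coarse changes $\langle\Phi\rangle$ by $o(1)$. The same holds in the reference model.

\textit{Coarse networks on the two lattices.} Fix $J$. Both $\Phi$ and the probabilities of the coarse defects are determined by events of one kind: two disjoint boundary arcs of a domain $U$ are joined inside $U$. Here $U$ is a square with finitely many disjoint squares removed. (The plane may be replaced by a large square, because $\pi_1$ decays.) To apply (iii), each such event must be approximated by a function of finitely many polygon crossings, the same function on both lattices.

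Choose two disjoint finite families $V_1$ and $V_2$ of vertical lines, each family passing through every removed square and avoiding all vertical sides. Cutting $U$ along either family, or along both, leaves simply connected polygons. Take $\delta_1\ll\delta_2\ll\delta_3\ll1$, in units of $L$, and divide the lines into segments of length at most $\delta_1$. By $\pi_4\le Ct^{1+\epsilon}$ and a union bound, with high probability no segment has four arms between the radii $\delta_1$ and $\delta_2/4$, and no point of the lines has four arms between $4\delta_2$ and $\delta_3/4$. Also with high probability, no cluster large enough to join the two arcs comes within $2\delta_3$ of a point where the lines meet $\partial U$.

A \textit{link} is a crossing of one of the polygons between two segments or pieces of the arcs, at distance at least $\delta_2$. Two links are adjacent if they share a segment, or if both span a distance $\delta_3$ and they end within $2\delta_2$ of each other. On the event just described, adjacent links are joined near their ends. A chain of adjacent links between the arcs thus gives a connection inside $U$.

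Conversely, take a connecting path and list its successive passages from one family of lines to the other. Each is a link. Two consecutive passages, say from $V_2$ to $V_1$ and back, are the ends of a subpath in one polygon of $U\setminus V_2$. Either this subpath is a link sharing a segment with both, or its ends are so close that the two passages are adjacent. The subpath up to the end of the first passage is a link, and so is the subpath from the start of the last. A path with no passage is itself a link. A chain therefore exists.

By (iii), the coarse networks on the two lattices have asymptotically the same $\langle\Phi\rangle$. This proves Eq.~(\ref{compare}).

\section{Universal frequency-dependent conductivity}\label{s:univ}

Take first a real scaled frequency $\widetilde u=s\ge1$, so that $u=s/m$. For $g$ of compact support, reversibility gives
\begin{align}
\mathcal E&\equiv\min_v\Big[\sum_ec_e(\nabla_ev)^2+u\sum_x(v_x-g_x)^2\Big]\nonumber\\
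&=\frac u2\sum_{x,y}P_x(X_\tau=y)(g_x-g_y)^2 .\label{E}
\end{align}
Here $P_x$ is the law of the walk started at $x$, and the minimizer $v_x$ is the mean of $g(X_\tau)$ under $P_x$. The aim is to approximate $\mathcal E$ by Eq.~(\ref{power}), uniformly in $\beta$. The factor $u$ attached to a site is called its weight. Constants below are independent of $s$, $k$ and $\eta$ unless indicated.

\textit{Preliminary estimates.} A $k$-cluster is a cluster of bonds with $\lambda_e\le k$. A dual $k$-cluster is a cluster of dual bonds with $\lambda_e>k$. For large $\beta$ and $1\le k\le\sqrt\beta$, the probability that a $(-k)$-cluster or a dual $k$-cluster of diameter at least $\eta L$ meets $B_{10L}$ is at most
\begin{equation}\label{small}
C(\eta)\,e^{-c\eta\sqrt k}.
\end{equation}
To see this, use the second observable with $M=k_0$. It equals one if a $(-k_0)$-cluster crosses $A(L,4L)$, and only if one crosses $A(2L,3L)$. By (iv) and Eq.~(\ref{compare}), the former event has arbitrarily small probability when $k_0$, and then $\beta$, are large. A Peierls argument on blocks turns this into exponential decay on the scale $L$. Level $-k$ at $\beta$ is level $-k_0$ at $\beta k_0/k$, whose scale is at most $CL/\sqrt k$. This gives Eq.~(\ref{small}). The dual lattice, with levels $-\lambda_e$, is treated in the same way.

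Next, Eq.~(\ref{stab}) is applied with the bonds $|\lambda_e|\le k$ as defects. Call such a bond \textit{$(k,\eta)$-pivotal} if it has the event $W_4$ up to distance $\eta L/4$. In a box of size $CL$, the number $\mathcal N$ of these bonds obeys
\begin{equation}\label{piv}
\langle\mathcal N\rangle\le Ck^C\eta^{-2}.
\end{equation}

Call a $(-k)$-cluster a \textit{seed} if its diameter is at least $\eta L$. When $\eta L\le2$, all $(-k)$-clusters count as seeds. The sites of the box whose $k$-cluster reaches distance $tL$, $t\le1$, have mean total weight at most $Csk^C/\pi_1(tL,L)$. For $t\ge32\eta$, those among them that are not in seeds have mean weight at most
\begin{equation}\label{stray}
Csk^C\eta^\epsilon/\pi_1(tL,L).
\end{equation}
Indeed, on closing the defects within $2\eta L$ of such a site one at a time, one of them breaks the connection. The three-event bound used for Eq.~(\ref{stab}) then applies, with $d\le2\eta L$.

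Finally, let $Q$ be the weight of the sites of the box with a critical arm to distance $\eta L$. Sites more than $3\eta L$ apart are independent, and two sites at a smaller distance $d$ both qualify with probability at most $C\pi_1(d)^2$. By Eq.~(\ref{arms}),
\begin{equation}\label{mass}
cs\le\langle Q\rangle\le Cs/\eta,\qquad {\rm Var}\,Q\le C\eta^2\langle Q\rangle^2 .
\end{equation}

\textit{Truncation of the levels.} Let $\Lambda$ be a square containing the support of $g$. Define $\mathcal E_k$ as in Eq.~(\ref{E}), but keep only the weights in $\Lambda$ and the resistors in $\Lambda$ with $|\lambda_e|\le k$. The other bonds are shorted or cut according to $\xi$. Then
\begin{equation}\label{trunc}
\langle|\mathcal E_\infty-\mathcal E_k|\rangle\le Cs^2e^{-ck}.
\end{equation}

To prove this, compare $\mathcal E_k$ with $\mathcal E_{k-1}$. The derivative of either minimum with respect to the weight at $x$ is $(v_x-g_x)^2$. By the maximum principle this is at most $C\min(t,1)^2$, where $tL$ is the diameter of the $k$-cluster of $x$. Sum over dyadic $t$, using Eq.~(\ref{stray}) for $t\ge32\eta$ and the preceding bound for smaller $t$. Removing all weights outside the seeds is found to cost at most $Csk^C\eta^\epsilon$ on average.

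After this removal, a resistor can carry current only between two seeds. Following the current as in Sec.~\ref{s:net} shows that it is then $(k,\eta)$-pivotal. Voltages are at most one, and currents and the power are at most the remaining weight $Q'$. By Eq.~(\ref{mass}), $\langle Q'^2\rangle\le Cs^2\eta^{-2}$. Cutting the levels in $(k-1,k]$ thus costs at most $e^{1-k}\mathcal N$. Shorting those in $[-k,1-k)$ costs at most
\[
\min(Q',e^{1-k}\mathcal NQ'^2)\le(e^{1-k}\mathcal N)^{1/3}Q'^{\,4/3}.
\]
H\"older's inequality now gives
\[
\langle|\mathcal E_k-\mathcal E_{k-1}|\rangle\le Cs^2k^C(\eta^\epsilon+\eta^{-2}e^{-k/3}).
\]
Choosing $\eta=e^{-k/12}$ and summing proves Eq.~(\ref{trunc}).

For fixed $k=M$ and $s$, the same removal bounds $\mathcal E_M$ by $Q'$ plus a term of arbitrarily small mean. So $\mathcal E_M$ is uniformly integrable. Passing to $\mathcal E_M^\kappa$ replaces $u$ by independent weights $u_x$, of mean $u$ and variance $\kappa u$. Those outside the seeds are removed at the same mean cost as before. The potential is constant on each seed $S$, so the remaining change is at most
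\[
2\sum_S\sum_{l=0}^2\Big|\sum_{x\in S\cap\Lambda}(u_x-u)g_x^l\Big| .
\]
The number of seeds meeting $\Lambda$ has mean at most $C(\eta)$, by (i) and the BK inequality. By Cauchy--Schwarz, the last expression has mean at most $C(\eta)\sqrt{\kappa s}$. Hence $\langle|\mathcal E_M-\mathcal E_M^\kappa|\rangle\to0$ as $\kappa\to0$, uniformly in large $\beta$. Together with Eqs.~(\ref{compare}) and (\ref{trunc}), this shows that $\langle\mathcal E_\infty\rangle$ is bounded and that
\begin{equation}\label{finite}
\langle\mathcal E_\infty\rangle-\langle\mathcal E_\infty\rangle_{\rm ref}\to0 .
\end{equation}

\textit{Long displacements.} Removing the restriction to $\Lambda$ requires the bound
\begin{equation}\label{tail}
uL^2P\Big(\max_{t\le\tau}|X_t|\ge KL\Big)\le Cs\,e^{-c\sqrt{\ln s}}\,e^{-cK},
\end{equation}
for $K\ge6$ and $\beta\ge\beta_0(s)$.

Its proof uses the following pruning. Take a dual circuit around a point, with levels above $-k$, and add the dual $k$-clusters that meet it. Suppose the resulting set is finite and all its circuits around the point have diameter at least $\eta L$. Go through its bonds by increasing level, deleting each one if a circuit around the point survives. What remains is a circuit. When a surviving bond $e$ was examined, its ends were not otherwise joined within distance $\eta L/4$, since such a detour could have replaced it. Adding the dual $k$-clusters disjoint from the set does not change this. The resulting configuration agrees with the critical one wherever $|\lambda|>l=\max(k,|\lambda_e|)$, so $e$ is $(l,\eta)$-pivotal. Primal circuits and paths are pruned in the same way, by decreasing level.

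Let $Y=u\sum_{x\in B_L}P_x(\text{reach }\partial B_{4L}\text{ before }\tau)$. For a finite set $S$, summing the backward equation over $S$ gives
\begin{equation}\label{flux}
u\sum_{x\in S}P_x(\text{leave }S\text{ before }\tau)\le\sum_{e\in\partial S}c_e .
\end{equation}
Let $\lambda(x)$ be the least level at which $x$ is joined to $\partial B_{2L}$, and consider the class of sites with $t<\lambda(x)\le k$, where $|t|\le k$. For sites outside the seeds, bound $P_x$ by one and use Eq.~(\ref{stray}). Bound it by one for the whole class if a dual $k$-cluster crosses $A(2L,3L)$, an event independent of the class. Otherwise, the $t$-cluster of each seed site is surrounded by a dual circuit with levels above $t$, which can be pruned within $B_{3L}$. Apply Eq.~(\ref{flux}) to the union of the interiors, and Eq.~(\ref{piv}) to each unit interval of levels. The class contributes to $\langle Y\rangle$ at most
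\[
Ck^C\big(s\eta^\epsilon+se^{-c\sqrt k}+\eta^{-2}e^{-t}\big).
\]

Take $\eta=e^{-k/4}/32$ and $k_s=1+\lfloor\frac12\ln s\rfloor$. Use the classes $(-k_s,k_s]$ and $(k-1,k]$ for $k_s<k\le\sqrt\beta$. All higher values of $\lambda(x)$ may be put in the last class, where every cluster is a seed and $uL^2\le Csk^C$. The sites with $\lambda(x)\le-k_s$ have mean weight at most $Cse^{-c\sqrt{k_s}}$. This is because each needs a critical arm of length $L/4$ and an independent crossing of $A(3L/2,2L)$ at level $-k_s$. The sum is
\begin{equation}\label{Y}
\langle Y\rangle\le Cs\,e^{-c\sqrt{\ln s}} .
\end{equation}

To obtain the decay in $K$, call $B_L(z)$ \textit{absorbing} if, from each of its sites, $\tau$ occurs before the walk reaches $\partial B_{10L}(z)$ with probability at least $c_0$. It will be shown that this has probability arbitrarily close to one if $c_0$ is small. It is enough to take $s=1$ and $z=0$.

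Let $Z$ be the set of sites of $B_L$ with a critical arm to distance $\eta L$. Choose $\eta$ small and then $k$ large. By Eqs.~(\ref{small}) and (\ref{mass}), with high probability $u|Z|\ge c$, and all $(-k)$-clusters and dual $k$-clusters meeting $B_{10L}$ have diameter below $\eta L/10$. There is then a circuit of levels at most $k$ in $A(2L,3L)$, and a dual circuit of levels above $-k$ in $A(6L,7L)$. Prune them to $\Gamma$ and $\Gamma^*$. By Eq.~(\ref{piv}), the total resistance of $\Gamma$ and the total conductance across $\Gamma^*$ have means at most $C(k,\eta)$ on this event.

Moreover, each $x\in Z$ is joined to $\Gamma$ at level $k$, for otherwise a large dual circuit would surround it. Let $R_x$ be the resistance of the pruned path. A bond of this path at distance $d$ from $x$ has the event $W_4$, and $x$ has $W_1$, up to distance $\min(d,L)/8$. Therefore, again on this event,
\[
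\Big\langle u\sum_{x\in Z}R_x\Big\rangle\le C(k)\sum_{l\ge k}l^Ce^{-l}\sum_{d\le CL}\frac{(d/L)^2}{\pi_1(d,L)\pi_4(d,L)},
\]
which is bounded by Eq.~(\ref{arms}). By Markov's inequality, with high probability all three quantities are below a constant $C_2$.

Let $\psi_x$ be the probability that $\tau$ occurs before the walk from $x$ crosses $\Gamma^*$. Inside $\Gamma^*$ it satisfies $\sum_yc_{xy}(\psi_x-\psi_y)=u(1-\psi_x)$. Divide by $\psi_x$, sum over $x$, and use $(a-b)^2/ab\ge\ln^2(a/b)$. With sums over the interior of $\Gamma^*$, this yields
\[
\sum_ec_e(\nabla_e\ln\psi)^2+u\sum_x(\psi_x^{-1}-1)\le C_2 .
\]
Since $u|Z|\ge c$, some $x\in Z$ has both $R_x$ and $\psi_x^{-1}$ bounded. Cauchy--Schwarz along its path and along $\Gamma$ gives $\psi\ge c_0$ on all of $\Gamma$. A walk from $B_L$ must visit $\Gamma$ before crossing $\Gamma^*$, so the box is absorbing.

The absorbing property has finite range of dependence. By a Peierls argument, except with probability $Ce^{-cK}$, every path from $\partial B_{20L}$ to $\partial B_{KL}$ meets $cK$ absorbing boxes of the grid. This event is independent of $Y$. The strong Markov property, Eq.~(\ref{Y}) and translation invariance give Eq.~(\ref{tail}).

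\textit{The universal law.} Both $\mathcal E$ and $\mathcal E_\infty$ lie between the minima on $\Lambda$ with free and with grounded boundary. These differ by at most $u\sum_xg_xP_x(\text{reach }\partial\Lambda\text{ before }\tau)$. By Eq.~(\ref{tail}), the mean of this difference vanishes as $\Lambda/L$ grows, uniformly in $\beta$. Thus $\langle\mathcal E\rangle$ is bounded, and Eq.~(\ref{finite}) holds for $\mathcal E$.

Take $g_x=G(x/KL)$, with $G$ smooth, nonzero and supported in $[-1,1]^2$. For $K=1$, Eq.~(\ref{E}) gives
\begin{equation}\label{second}
\langle\mathcal E\rangle\asymp u\langle\min(|X_\tau|,L)^2\rangle .
\end{equation}
With Eq.~(\ref{tail}), this shows that $\sigma_i$ is bounded and that $u\langle|X_\tau|^3\rangle\le C(s)L$. For general $K$ and any lattice vector $z$,
\[
\sum_x(g_{x+z}-g_x)^2=n\!\int(z\cdot\nabla G)^2+O\Big(\frac{|z|^3}{KL}\Big).
\]
The mixed moment of $X_\tau$ vanishes by reflection symmetry. Since $na_1^2=1/\gamma$ and $na_2^2=\gamma$,
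\[
\langle\mathcal E\rangle=\frac{\sigma_1}\gamma\int(\partial_1G)^2+\gamma\sigma_2\int(\partial_2G)^2+O(1/K).
\]
The same formula holds in the reference model, with $\Sigma_L(s)$ as both coefficients. Let $\beta\to\infty$ and then $K\to\infty$, for two functions $G$ with different ratios of the two integrals. Each coefficient is then seen to differ from $\Sigma_L(s)$ by $o(1)$, for every $s\ge1$. Functions of the form (\ref{sigma}) that are bounded at one positive point are locally bounded in the cut plane, so Vitali's theorem extends this to complex frequencies. Restoring the unit of time gives the main result.

\medskip\noindent\textbf{Theorem.} \textit{Let $0<p<1$, and let $\rho_1$ and $\rho_2$ be continuous at $E_c$ and not both zero there. Define $\gamma$, $L$ and $\widetilde u$ by Eqs.~(\ref{gamma}), (\ref{L}) and (\ref{scaled}). Then, as $\beta\to\infty$,}
\begin{equation}\label{main}
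\frac{\sigma_1(u)}{\gamma\,\omega_c}-\Sigma_L(\widetilde u)\to0,\qquad
\frac{\gamma\,\sigma_2(u)}{\omega_c}-\Sigma_L(\widetilde u)\to0,
\end{equation}
\textit{uniformly for $\widetilde u$ in compact subsets of $\mathbb C\setminus(-\infty,0]$.}
\medskip

\textit{High frequencies.} The same estimates give the order of $\Sigma_L(s)$ for large $s$ and $L\ge L_0(s)$. Work in the reference model, with $K=1$ and $\Lambda=B_{8L}$, and let $k$ be a large multiple of $\ln s$. By Eqs.~(\ref{trunc}), (\ref{tail}) and (\ref{second}), $\Sigma_L(s)\asymp\langle\mathcal E_k\rangle$ up to an error $O(se^{-c\sqrt{\ln s}})$. Put $\ell=L(\beta/\ln s)$.

In $\mathcal E_k$ the potential is constant on $(-k)$-clusters. Apply (iv) to $c(L/\ell)^2$ disjoint pairs of squares, placed so that $g$ differs by at least $c\ell/L$ between the two squares of a pair. This gives $\langle\mathcal E_k\rangle\ge cu\ell^2\pi_1(\ell)$.

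For an upper bound, remove the weights outside the seeds, with $\eta=s^{-1/8}$, and cut all resistors above level $-\frac12\ln s$. The mean cost is at most $Ck^C(s\eta^\epsilon+s^{1/2}\eta^{-2})$. On each remaining cluster in $\Lambda$, set $v$ equal to one of its values of $g$, choosing zero if it reaches $\partial\Lambda$. By (iv), the mean power is at most $Cu\ell^2\pi_1(\ell)$. All the errors are negligible, because $t=\ell/L\ge c(\ln s)^{-C}$. Hence
\begin{equation}\label{high}
\Sigma_L(s)\asymp\frac{s\,t^2}{\pi_1(\ell,L)},\qquad \ln s\asymp\frac{\pi_4(\ell,L)}{t^2}.
\end{equation}
Using $\pi_4\le\pi_1^2$ and $\pi_4\le Ct$,
\begin{equation}\label{notema}
\frac{cs}{(\ln s)^{C}}\le\Sigma_L(s)\le\frac{Cs}{(\ln s)^{3/2}} .
\end{equation}

Equation~(\ref{ema}) gives instead $\widetilde\sigma\sim s/\ln s$. No limit of the curves $\Sigma_L$ therefore solves it, however the axes are rescaled. Equation~(\ref{notema}) also shows that these limits are neither constant nor linear. By Eq.~(\ref{sigma}) and Hurwitz's theorem they have no zeros in the cut plane, so Eq.~(\ref{main}) implies
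\begin{equation}\label{ratio}
\frac{\sigma_1(u)}{\sigma_2(u)}\to\tan^2\Big(\frac32\arctan\frac{\sqrt3\,p}{2-p}\Big),\quad
\frac{\sigma_1\sigma_2}{\omega_c^2\Sigma_L^2}\to1 .
\end{equation}

None of this requires a scaling limit of critical percolation. If the joint crossing laws in (iii) converge as $L\to\infty$, the proof also compares reference models with two different values of $L$, and shows that $\Sigma_L$ converges to a single function. If the arm exponents are $5/48$ and $5/4$, Eq.~(\ref{high}) becomes $s/(\ln s)^{91/36+o(1)}$. The conformal invariance behind both assumptions has recently been announced for the square lattice.\cite{cle}

\section{Summary}\label{s:sum}

The low-temperature \textit{ac}-conductivity of the anisotropic random barrier model has been reduced exactly to that of the isotropic model. The proposal of Ref.~\onlinecite{bust}, that the geometric mean conductivity follows the isotropic curve, holds for the model itself and in a stronger form: each direction follows that curve separately. The PDFs enter only through $E_c$, $p$ and $\beta/q$. A consequence open to experimental test is that the loss angle is the same along both axes, so that data for one direction are enough to check the scaling.

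Three predictions of the EMA treatment are corrected. The ratio of the conductivities is independent of the scaled frequency even when $\rho_1(E_c)\ne\rho_2(E_c)$. The prefactor is $\gamma$ rather than $p/(1-p)$; for $p=2/3$ it is $1.83$ instead of $2$. The master curve grows more slowly than the solution of Eq.~(\ref{ema}).

The results concern fixed nonzero scaled frequencies. They provide neither a rate of convergence nor a closed form for the master curve. The proof uses planar duality and the isoradial embedding, and does not extend to three dimensions.

\begin{thebibliography}{99}
\bibitem{dyreR} J. C. Dyre and T. B. Schr{\o}der, Rev. Mod. Phys. \textbf{72}, 873 (2000).
\bibitem{bryk} V. V. Bryksin, Sov. Phys. Solid State \textbf{22}, 1421 (1980).
\bibitem{dyre94} J. C. Dyre, Phys. Rev. B \textbf{49}, 11709 (1994).
\bibitem{schr08} T. B. Schr{\o}der and J. C. Dyre, Phys. Rev. Lett. \textbf{101}, 025901 (2008).
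\bibitem{recent} S. Lohmann, Q. E. Fischer, J. Leiber, and P. Maass, arXiv:2601.07731; T. B. Schr{\o}der, J. C. Dyre, and C. Scalliet, arXiv:2603.09027.
\bibitem{bust} S. Bustingorry, arXiv:cond-mat/0402077.
\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971); S. Ty\v{c} and B. I. Halperin, Phys. Rev. B \textbf{39}, 877 (1989).
\bibitem{bott} H. B\"ottger and V. V. Bryksin, \textit{Hopping Conduction in Solids} (Akademie-Verlag, Berlin, 1985). The picture of polarized finite clusters behind Eq.~(\ref{high}) goes back to the cluster approximation reviewed there.
\bibitem{dkkmo} H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu, and M. Oulamara, arXiv:2012.11672 (revised version).
\bibitem{gps13} C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. \textbf{26}, 939 (2013).
\bibitem{gps18} C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. \textbf{20}, 1195 (2018).
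\bibitem{voronoi} OpenAI, \textit{From critical crossings to quenched near-critical universality in Voronoi percolation}, preprint (2026), github.com/openai/math.
\bibitem{dfgw} A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. \textbf{55}, 787 (1989).
\bibitem{gm1} G. R. Grimmett and I. Manolescu, Ann. Probab. \textbf{41}, 2990 (2013).
\bibitem{kesten} H. Kesten, Commun. Math. Phys. \textbf{109}, 109 (1987).
\bibitem{nolin} P. Nolin, Electron. J. Probab. \textbf{13}, 1562 (2008).
\bibitem{gm2} G. R. Grimmett and I. Manolescu, Ann. Probab. \textbf{41}, 3261 (2013); I. Manolescu, \textit{Universality for planar percolation}, Ph.D. thesis, University of Cambridge (2012).
\bibitem{ss} O. Schramm and S. Smirnov, with an appendix by C. Garban, Ann. Probab. \textbf{39}, 1768 (2011).
\bibitem{gps10} C. Garban, G. Pete, and O. Schramm, Acta Math. \textbf{205}, 19 (2010).
\bibitem{gm3} G. R. Grimmett and I. Manolescu, Probab. Theory Relat. Fields \textbf{159}, 273 (2014).
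\bibitem{bcks} C. Borgs, J. T. Chayes, H. Kesten, and J. Spencer, Commun. Math. Phys. \textbf{224}, 153 (2001).
\bibitem{cle} OpenAI, \textit{Square-lattice FK interfaces and nested loops for $1\le q<4$}, preprint (2026), github.com/openai/math.
\end{thebibliography}

\end{document}
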